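\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[On small sumsets in the circle]{On small sumsets in the circle: a direct proof of a theorem of Candela and de Roton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the analogue in the circle of Freiman's $3k-4$ theorem due to Candela and de Roton. The original proof transfers to the circle a theorem of Grynkiewicz in $\Z_p$. Ours quotes no inverse theorem of this kind, and its only additive inputs are Kneser's theorem and the Pl\"unnecke--Ruzsa inequality. The main observation is that the conclusion holds for three sets whenever it holds for a suitable Dyson transform of them, so that two of the sets may be assumed small. The constant $3.1\cdot 10^{-1549}$ in the theorem improves to $10^{-500}$, and the same argument yields the companion results on sums of two sets.
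\end{abstract}

\maketitle

\section{Introduction}

\noindent By Freiman's $3k-4$ theorem \cite{Freiman}, a set of $k$ integers with $2k-1+r\leq 3k-4$ distinct pairwise sums can be covered by an arithmetic progression of $k+r$ terms. The corresponding statement in the group $\Z_p$ of integers modulo a prime is a well-known conjecture. Serra and Z\'emor \cite{SZ} proved it for large $p$ when the doubling constant is very close to $2$. Grynkiewicz \cite[Theorem 21.8]{GrynBook} proved a version for distinct summands when $r/p$ is smaller than an absolute constant.

In the circle $\T=\R/\Z$, the case of two small sets of comparable measures was settled by Bilu \cite{Bilu}. Sets of all sizes are allowed in the following theorem, the main result of Candela and de Roton \cite[Theorem 1.4]{CdR}. We write $\mu$ for the inner Haar measure on $\T$, $\N$ for the set of positive integers, and $n\cdot A$ for the dilate $\{na:a\in A\}$.

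\begin{theorem}\label{thm:CdR}
Let $0<\rho<3.1\cdot 10^{-1549}$, and suppose that $A_1,A_2,A_3\subset\T$ satisfy
\[
\min_j\mu(A_j)>\rho,\qquad \mu(A_1)+\mu(A_2)+\mu(A_3)>1-\rho,\qquad \mu(A_1+A_2+A_3)<1.
\]
Then, for some $n\in\N$, each dilate $n\cdot A_j$ lies in a closed interval of length at most $\mu(A_j)+\rho$.
\end{theorem}

\noindent The proof in \cite{CdR} discretizes the sets, applies Grynkiewicz's theorem, and bounds the resulting dilation factor in order to return to $\T$. Most of the difficulty thus lies in the discrete theorem, which combines the isoperimetric method, the rectification theorem of Green and Ruzsa \cite{GR}, and the $3k-4$ theorem for two sets of integers. The numerical constant comes from the same source. Grynkiewicz has since reported that it was affected by a misprint, and that his argument gives $1.4\cdot 10^{-63951}$; see \cite[Section 1]{Gryn}.

We prove the following result without passing through $\Z_p$.

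\begin{theorem}\label{thm:main}
Let $A_1,A_2,A_3\subset\T$ have inner measures $0<\alpha_1\leq\alpha_2\leq\alpha_3$, and put $\delta=1-\alpha_1-\alpha_2-\alpha_3$. Suppose that
\begin{equation}\label{eq:hyp}
A_1+A_2+A_3\neq\T,\qquad \delta<\alpha_1,\qquad \delta<\max\big(10^{-500},\,\tfrac{\alpha_2}{2400}\big).
\end{equation}
Then, for some $n\in\N$, each dilate $n\cdot A_j$ lies in a closed interval of length at most $\alpha_j+\delta$.
\end{theorem}

\noindent The hypotheses of Theorem \ref{thm:CdR} give $\delta<\rho<\min(\alpha_1,10^{-500})$, so that theorem follows, with its constant as originally stated. We also obtain a version for two sets.

\begin{corollary}\label{cor:two}
Let $A,B\subset\T$ and $0\leq\rho<\mu(B)\leq\mu(A)$. Suppose that
\[
\mu(A+B)=\mu(A)+\mu(B)+\rho<\tfrac12\big(1+\mu(A)+\mu(B)\big),\qquad \rho<\max\big(10^{-500},\,\tfrac{\mu(B)}{2400}\big).
\]
Then, for some $n\in\N$, the sets $n\cdot A$ and $n\cdot B$ lie in closed intervals of lengths at most $\mu(A)+\rho$ and $\mu(B)+\rho$ respectively, and $n\cdot(A+B)$ contains an open interval of length at least $\mu(A)+\mu(B)$.
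\end{corollary}

\noindent This contains \cite[Theorem 1.5]{CdR}. It also contains \cite[Theorem 1.6]{CdR}, which is the case $A=B$, $\rho\leq10^{-4}\mu(A)$, and which was deduced separately from \cite{SZ}. We have not optimized the constants. In $\Z_p$, a longer argument of Grynkiewicz \cite{Gryn} allows $1/100$ in the role of our $1/2400$.

The proof is built on one notion. Call a pair of sets \emph{rectifiable} if a common dilation puts them in two intervals of total length less than $1$, so that their sum does not wrap around the circle. We first show that if one of the three pairs in Theorem \ref{thm:main} is rectifiable, then the conclusion holds, and this in turn makes all three pairs rectifiable. Now consider the Dyson transform
\[
(A,B,C)\;\longmapsto\;\big(A\cup(B+t),\;A\cap(B+t),\;C\big).
\]
It preserves $\delta$, enlarges $A$ and leaves $C$ unchanged. Since rectifiability passes to subsets, the conclusion for the new triple implies the conclusion for the old one, with no loss. We can therefore shrink two of the sets until they are small, and then a short Fourier argument shows that they form a rectifiable pair.

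This descent replaces both the isoperimetric method and the transference from $\Z_p$, and it is the part of the proof that we believe to be new. The individual tools are known. The transform is classical (see \cite[Section 5.1]{TV}). Using connectedness to prescribe the measure of an intersection of translates goes back to Kneser \cite{Kneser}, and serves to reduce inverse problems to small sets in work of Tao \cite{Tao} and of Christ and Iliopoulou \cite{CI}. Our treatment of rectifiable pairs adapts arguments of Ruzsa \cite{Ruzsa}, Lev and Smeliansky \cite{LS}, and de Roton \cite{dR}; in $\Z_p$, the passage from two sets to the third by rectification appears in \cite{Gryn}. Our treatment of small sets is a variant of the method of Green and Ruzsa \cite{GR}.

\section{Proofs of the main results}

\noindent We quote two standard results. The first is Kneser's theorem \cite[Satz 1]{Kneser}.

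\begin{theorem}\label{thm:Kneser}
Let $Q$ be a compact abelian group with a Haar measure $\nu$, and let $U,V\subset Q$ be non-empty closed sets with $\nu(U+V)<\nu(U)+\nu(V)$. Then the stabilizer $H=\{x\in Q:x+U+V=U+V\}$ is an open subgroup, and
\[
\nu(U+V)=\nu(U+H)+\nu(V+H)-\nu(H).
\]
\end{theorem}

\noindent The second is the Pl\"unnecke--Ruzsa inequality; for closed sets see \cite[Theorem 2.1]{CGR}. Here $kB$ denotes the sum of $k$ copies of $B$.

\begin{theorem}\label{thm:PR}
If $A,B\subset\T$ are closed and $0<\mu(A+B)\leq K\mu(A)$, then $\mu(kB-lB)\leq K^{k+l}\mu(A)$ for all $k,l\in\N$.
\end{theorem}

\noindent As in \cite{CdR}, the \emph{$n$-diameter} $D_n(A)$ of a set $A\subset\T$ is the least length of a closed interval containing $n\cdot A$, where $\T$ counts as an interval of length $1$.

\begin{defn}
A pair $(A,B)$ of subsets of $\T$ is \emph{rectifiable} if $D_n(A)+D_n(B)<1$ for some $n\in\N$.
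\end{defn}

\noindent In Subsection \ref{subsec:rect} we describe rectifiable pairs with small sumset, and in Subsection \ref{subsec:small} we give a criterion for rectifiability. The descent in Subsection \ref{subsec:closed} links the two and proves Theorem \ref{thm:main} for closed sets. Subsection \ref{subsec:gen} deals with general sets.

\subsection{On the $n$-diameters of a rectifiable pair}\label{subsec:rect}\hfill\medskip\\
Our first aim is a $3k-4$ theorem for rectifiable pairs.

\begin{proposition}\label{prop:rect}
Let $(A,B)$ be a rectifiable pair of closed subsets of $\T$, of measures $\alpha,\beta>0$, and suppose that $\sigma=\mu(A+B)<\alpha+\beta+\min(\alpha,\beta)$. Then for some $n\in\N$ we have
\[
D_n(A)\leq\sigma-\beta,\qquad D_n(B)\leq\sigma-\alpha,\qquad D_n\big(\T\setminus(A+B)\big)\leq1-\alpha-\beta.
\]
\end{proposition}

\noindent We shall lift the sets to the group $G=\R\times\Z_n$. Let $\lambda$ be the product of Lebesgue measure and the uniform probability measure on $\Z_n$, and call the real coordinate of a point of $G$ its \emph{height}. Non-empty compact sets $U,V\subset G$ satisfy
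\begin{equation}\label{eq:BM}
\lambda(U+V)\geq\lambda(U)+\lambda(V).
\end{equation}
Indeed, if $u$ is a highest point of $U$ and $v$ is a lowest point of $V$, then $U+v$ and $u+V$ overlap at one height only.

In the next two lemmas, $A$ and $B$ are compact subsets of $[0,\ell]\times\Z_n$ of measures $\alpha,\beta>0$. We assume that $0\in A\cap B$, that $A$ has an element $g$ of height $\ell$, and that $S=A+B$ has measure
\begin{equation}\label{eq:small}
\sigma<\alpha+\beta+\min(\alpha,\beta).
\end{equation}
The first lemma is proved by reducing modulo $g$, as in \cite{LS,Ruzsa}.

\begin{lemma}\label{lem:diam}
If $A\cup B$ lies in no proper open subgroup of $G$, then $\ell\leq\sigma-\beta$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection from $G$ to the compact group $Q=G/\Z g$, and let $\nu$ be the Haar measure on $Q$ of total mass $\ell$. The restriction of $\pi$ to $[0,\ell)\times\Z_n$ is a measure-preserving bijection, so $\nu(\pi A)=\alpha$ and $\nu(\pi B)=\beta$. Since $S\supset B\cup(B+g)$, every coset of $\Z g$ that meets $S$ contains more points of $S$ than of $B$. Integrating over cosets, we obtain
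\begin{equation}\label{eq:fibres}
\lambda(S\cap\pi^{-1}W)\geq\beta+\nu(W)\qquad\text{for every Borel set $W$ with }\pi B\subset W\subset\pi S.
\end{equation}
In particular $\nu(\pi S)\leq\sigma-\beta<\alpha+\beta$, so Theorem \ref{thm:Kneser} applies to $\pi A,\pi B$. Let $H$ be the stabilizer of $\pi S$. If $H=Q$, then $\nu(\pi S)=\ell$ and we are done. We assume that $H\neq Q$ and contradict \eqref{eq:small}.

Suppose first that $\pi A\subset H$. The compact sets $B_0=B\cap\pi^{-1}H$ and $B\setminus B_0$ are then both non-empty, and their sums with $A$ are disjoint. By \eqref{eq:BM} we get $\sigma\geq2\alpha+\beta$, a contradiction.

Suppose now that $\pi A\not\subset H$. The inclusion $\pi B+H\subset\pi S$ is then strict. Otherwise we would have $\pi A+\pi S=\pi S+H=\pi S$, so every element of $\pi A$ would stabilize $\pi S$, this set being a finite union of cosets of $H$. We can thus choose $a\in A$ and $b\in B$ such that the coset $R=\pi(a+b)+H$ misses $\pi B$. Put $A_1=A\cap\pi^{-1}(\pi a+H)$ and $B_1=B\cap\pi^{-1}(\pi b+H)$, so that
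\[
\alpha\leq\nu(\pi A+H)-\nu(H)+\lambda(A_1),\qquad \beta\leq\nu(\pi B+H)-\nu(H)+\lambda(B_1).
\]
Adding these inequalities, and using Theorem \ref{thm:Kneser} and \eqref{eq:BM}, gives
\[
\alpha+\beta\leq\nu(\pi S\setminus R)+\lambda(A_1+B_1).
\]
Since $A_1+B_1\subset S\cap\pi^{-1}R$, applying \eqref{eq:fibres} with $W=\pi S\setminus R$ now yields $\sigma\geq\alpha+2\beta$, again a contradiction.
\end{proof}

\noindent The second lemma is de Roton's crossing argument from \cite{dR}, carried out in $G$.

\begin{lemma}\label{lem:interval}
If $\ell<\alpha+\beta$, then $S\supset(u,v)\times\Z_n$ for some $u,v$ with $v-u\geq\alpha+\beta$, and every element of $B$ has height at most $\sigma-\alpha$.
\end{lemma}

\begin{proof}
For $U\subset G$ let $f_U(x)$ be the proportion of $\{x\}\times\Z_n$ that lies in $U$. For $x\in[0,\ell]$ define
\[
F(x)=\int_0^x(f_A+f_B-1),\qquad\text{so that}\quad F(0)=0,\quad F(\ell)=\Delta:=\alpha+\beta-\ell>0.
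\]
If $F(x)>0$ and $z$ has height $x$, then the parts of $A$ and $z-B$ in $[0,x]\times\Z_n$ have total measure greater than $x$, so they intersect. Hence $f_S(x)=1$. The same argument in $[x,\ell]\times\Z_n$ shows that $f_S(x+\ell)=1$ if $F(x)<\Delta$.

At least one of these two cases occurs for each $x\in[0,\ell]$, and both occur on the set $M=\{x:0<F(x)<\Delta\}$. Moreover $f_S(x)$ and $f_S(x+\ell)$ are always at least $f_B(x)$, because $0,g\in A$. Therefore
\[
\sigma=\int_0^\ell\big(f_S(x)+f_S(x+\ell)\big)\,dx\;\geq\;\ell+\beta+\int_M(1-f_B).
\]
As $\sigma<\alpha+2\beta=\ell+\beta+\Delta$, we deduce that $\int_M(1-f_B)<\Delta$.

Let $u$ be the last point at which $F=0$, and $w$ the first at which $F=\Delta$. If $w<u$, then $M$ contains an interval along which $F$ falls from $\Delta$ to $0$. The integral of $1-f_A-f_B$ over this interval is $\Delta$, which the last inequality forbids. So $u<w$, and then $w-u\geq\Delta$ since $f_A+f_B-1\leq1$. As $F>0$ on $(u,\ell]$ and $F<\Delta$ on $[0,w)$, the first claim holds with $v=\ell+w$.

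Finally, let $b\in B$ have height $\ell'$, and note that $\ell'\leq\ell<v-u$. Besides $(u,v)\times\Z_n$, the set $S$ contains the points of $A$ of height at most $u$, and the translates by $b$ of the points of $A$ of height at least $v-\ell'$. The remaining part of $A$ has measure at most $v-\ell'-u$. Hence $\sigma\geq(v-u)+\alpha-(v-\ell'-u)=\alpha+\ell'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rect}]
Let $n$ be the least positive integer with $D_n(A)+D_n(B)<1$. By symmetry we may assume that $\ell=D_n(A)$ is at least $\ell'=D_n(B)$. After translating the sets, we have $0\in A\cap B$, $n\cdot A\subset[0,\ell]$ and $n\cdot B\subset[0,\ell']$, with all endpoints attained.

The homomorphism $\varphi:G\to\T$, $(x,j)\mapsto(x+j)/n$, restricts to a measure-preserving bijection from $[0,1)\times\Z_n$ to $\T$, and $n\varphi(x,j)=x\bmod1$. Let $\tilde A,\tilde B$ be the preimages of $A,B$ under this bijection. They are compact, with greatest heights $\ell,\ell'$. Since $\ell+\ell'<1$, the preimage of $A+B$ is $\tilde A+\tilde B$, which therefore has measure $\sigma$.

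A proper open subgroup of $G$ has the form $\R\times d\Z_n$, where $d>1$ divides $n$, and on this subgroup we have $\frac nd\varphi(x,j)=\frac xd\bmod1$. If it contained $\tilde A\cup\tilde B$, we would have $D_{n/d}(A)+D_{n/d}(B)<1$, contrary to the choice of $n$. Lemma \ref{lem:diam} thus gives $\ell\leq\sigma-\beta<\alpha+\beta$. Lemma \ref{lem:interval} then gives $\ell'\leq\sigma-\alpha$, and shows that $A+B$ contains every $t\in\T$ with $nt\in(u,v)$. This proves the third inequality.
\end{proof}

\subsection{Rectifying small sets}\label{subsec:small}\hfill\medskip\\
To find a suitable dilation, we use a set that is almost invariant under adding $B$. Throughout this subsection $\eta=1/600$.

\begin{proposition}\label{prop:small}
Let $A,B\subset\T$ be closed sets of measures $\alpha,\beta$, with $0<\beta\leq\alpha\leq3\beta$ and $\mu(A+B)<\alpha+2\beta$. Then $(A,B)$ is rectifiable provided that some closed set $E\subset\T$ satisfies
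\begin{equation}\label{eq:E}
0<\mu(E)\leq\tfrac12,\qquad\mu(E+B)\leq(1+\eta)\,\mu(E).
\end{equation}
Such a set $E$ exists whenever $\beta\leq3\cdot10^{-500}$.
\end{proposition}

\begin{proof}
We apply Theorem \ref{thm:PR} with $K=\mu(A+B)/\alpha<3$. We have $K^2\alpha<9\beta$, because $(\alpha+2\beta)^2-9\alpha\beta=(\alpha-\beta)(\alpha-4\beta)\leq0$. Hence
\[
\mu(B-B)<9\beta,\qquad\mu(3B-B)<81\beta.
\]
We also use Ruzsa's covering argument: if $Y\subset\T$ is closed, and $X\subset Y$ is maximal such that the translates $x+B$, $x\in X$, are disjoint, then
\begin{equation}\label{eq:cover}
Y\subset X+B-B,\qquad|X|\leq\mu(Y+B)/\beta.
\end{equation}

Suppose that $E$ satisfies \eqref{eq:E}, and write $e(x)=e^{2\pi ix}$. For $t=b-b'$ with $b,b'\in B$, Parseval's identity gives
\[
\sum_{n\neq0}|\widehat{1_E}(n)|^2\,|e(nt)-1|^2=2\,\mu\big((E+b)\setminus(E+b')\big)\leq2\eta\,\mu(E).
\]
On the other hand, $\sum_{n\neq0}|\widehat{1_E}(n)|^2=\mu(E)-\mu(E)^2\geq\mu(E)/2$. Integrating over $t\in B-B$, we find some $n\neq0$, which we may take positive, such that
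\[
\int_{B-B}|e(nt)-1|^2\,dt\leq4\eta\,\mu(B-B)\leq36\,\eta\beta.
\]
For $b,b',x\in B$ we have $|e(nb)-e(nb')|\leq|e(n(b-x))-1|+|e(n(b'-x))-1|$. Taking $L^2$ norms over $x\in B$ and dividing by $\sqrt\beta$, we get
\[
|e(nb)-e(nb')|\leq12\sqrt\eta<\tfrac12<2\sin\tfrac{\pi}{12}.
\]
So there is $\varepsilon<1/12$ such that $n\cdot(B-B)\subset[-\varepsilon,\varepsilon]$, and hence $D_n(B)\leq\varepsilon$. Since $\mu(A+B)<5\beta$, by \eqref{eq:cover} we have $A\subset X+B-B$ with $|X|\leq4$. Any four points of $\T$ lie in an interval of length $3/4$, so $D_n(A)\leq\frac34+2\varepsilon$. Thus $D_n(A)+D_n(B)\leq\frac34+3\varepsilon<1$, as required.

Now suppose that $\beta\leq3\cdot10^{-500}$. By \eqref{eq:cover} we have $2B-B\subset X'+B-B$ with $|X'|\leq80$. By induction, $kB-B\subset(k-1)X'+B-B$ for all $k\geq2$. As $|(k-1)X'|\leq k^{80}$, for $N=10^6$ we obtain
\[
\mu(NB)\leq9\cdot10^{480}\beta<\tfrac12.
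\]
However, $(1+\eta)^{600}\geq2$, so $(1+\eta)^{N-1}\geq2^{1666}>10^{481}$. Therefore some positive integer $k<N$ satisfies $\mu\big((k+1)B\big)\leq(1+\eta)\mu(kB)$, and we take $E=kB$.
\end{proof}

\subsection{Proof of the main result for closed sets}\label{subsec:closed}\hfill\medskip\\
The descent takes place within the following class of triples.

\begin{defn}
The \emph{deficiency} of a triple $(A,B,C)$ of closed subsets of $\T$ is $\delta=1-\mu(A)-\mu(B)-\mu(C)$. The triple is a \emph{tight trio} if $A+B+C\neq\T$ and each of the three sets has measure greater than $\max(\delta,0)$.
\end{defn}

\noindent If $z\notin A+B+C$, then $A+B$ is disjoint from $z-C$. So in a tight trio, taken in any order, we have
\begin{equation}\label{eq:trio}
\mu(A+B)\leq1-\mu(C)=\mu(A)+\mu(B)+\delta.
\end{equation}

\begin{lemma}\label{lem:onepair}
Suppose that two members of a tight trio of deficiency $\delta$ form a rectifiable pair. Then there is $n\in\N$ such that $D_n(Y)\leq\mu(Y)+\delta$ for each member $Y$, and every two members form a rectifiable pair.
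\end{lemma}

\begin{proof}
Let the trio be $(A,B,C)$, with $(A,B)$ rectifiable. By \eqref{eq:trio}, Proposition \ref{prop:rect} applies and gives the bounds for $A$ and $B$. As a translate of $-C$ lies outside $A+B$, it also gives $D_n(C)\leq1-\mu(A)-\mu(B)=\mu(C)+\delta$. It follows that
\[
D_n(A)+D_n(C)\leq\mu(A)+\mu(C)+2\delta=1-\mu(B)+\delta<1,
\]
and likewise for the pair $(B,C)$.
\end{proof}

\noindent In this situation we call the trio itself \emph{rectifiable}. We come to the key step.

\begin{lemma}\label{lem:descent}
Let $(A,B,C)$ be a tight trio of deficiency $\delta$, and let $\max(\delta,0)<\theta\leq\mu(B)\leq\mu(A)$. Then there is a tight trio $(A',B',C)$ of deficiency $\delta$ such that
\[
A\subset A',\qquad\theta\leq\mu(B')\leq\min\big(3\theta,\mu(B)\big).
\]
If $(A',B',C)$ is rectifiable, then so is $(A,B,C)$.
\end{lemma}

\begin{proof}
Write $\alpha=\mu(A)$ and $\beta=\mu(B)$. If $\beta\leq3\theta$ we keep the given trio, so suppose that $\beta>3\theta$. The function $h(t)=\mu\big(A\cap(B+t)\big)$ is continuous and has mean $\alpha\beta$. Its Fourier coefficients have the same moduli as those of $1_A*1_B$, so by the Cauchy--Schwarz inequality
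\[
\alpha\beta\,\max h\;\geq\;\int_\T h^2\;=\;\int_\T(1_A*1_B)^2\;\geq\;\frac{(\alpha\beta)^2}{\mu(A+B)}.
\]
By \eqref{eq:trio} we have $\mu(A+B)<3\alpha$, whence $\max h>\beta/3$. Since $\T$ is connected, there is $t$ with $h(t)=\max(\beta/3,\alpha\beta)$. Put
\[
A^*=A\cup(B+t),\qquad B^*=A\cap(B+t).
\]
Then $A^*+B^*\subset A+B+t$, $\mu(A^*)+\mu(B^*)=\alpha+\beta$, and $\mu(A^*)\geq\mu(B^*)\geq\beta/3>\theta$. Hence $(A^*,B^*,C)$ is a tight trio of deficiency $\delta$, with $A\subset A^*$. Moreover $\alpha\leq1-\mu(C)$ by \eqref{eq:trio}, so
\[
\mu(B^*)\leq\max\big(\tfrac13,\,1-\mu(C)\big)\,\beta.
\]
The factor here is less than $1$ and depends only on $C$. After finitely many repetitions, the second set therefore has measure at most $3\theta$, and we have the desired trio.

If $(A',B',C)$ is rectifiable, then the pair $(A',C)$ is rectifiable by Lemma \ref{lem:onepair}. So is the pair $(A,C)$, since $A\subset A'$.
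\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for closed sets]
The sets form a tight trio, and by Lemma \ref{lem:onepair} it suffices to show that this trio is rectifiable. By \eqref{eq:hyp} we can choose $\theta$ with
\[
\max(\delta,0)<\theta\leq\alpha_1,\qquad\theta\leq\max\big(10^{-500},\,\tfrac{\alpha_2}{2400}\big).
\]
Lemma \ref{lem:descent} applied to $(A_3,A_1,A_2)$ gives a tight trio $(C,B,A_2)$, where $C\supset A_3$ and $\beta=\mu(B)$ satisfies $\theta\leq\beta\leq\min(3\theta,\alpha_1)$. We apply the lemma again, to $(C,A_2,B)$ and with $\beta$ in place of $\theta$. This gives a tight trio $(C',A,B)$ with $\beta\leq\mu(A)\leq3\beta$. By the last assertion of the lemma, used twice, we only have to show that the pair $(A,B)$ is rectifiable.

By \eqref{eq:trio} we have $\mu(A+B)<\mu(A)+2\beta$, so we can use Proposition \ref{prop:small}. If $\theta\leq10^{-500}$, then $\beta\leq3\cdot10^{-500}$ and we are done. Otherwise $\theta\leq\alpha_2/2400$, and \eqref{eq:trio} for the trio $(C,B,A_2)$ gives
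\[
\mu(A_2+B)\leq\alpha_2+\beta+\delta\leq\alpha_2+4\theta\leq\big(1+\tfrac1{600}\big)\alpha_2.
\]
We also have $\alpha_2\leq1/2$, since $A_2+A_3\neq\T$ forces $\alpha_2+\alpha_3\leq1$. Thus $E=A_2$ satisfies \eqref{eq:E}, and again we are done.
\end{proof}

\subsection{From closed sets to arbitrary sets}\label{subsec:gen}\hfill\medskip\\
As in \cite{Bilu,CdR}, we approximate from inside and use that only finitely many dilations can occur. Every set $A\subset\T$ has an increasing sequence of closed subsets $A^{(m)}$ such that $\mu(A^{(m)})\to\mu(A)$ and $\bigcup_mA^{(m)}$ is dense in $A$. Indeed, the definition of $\mu$ provides a sequence with the first property, and we add to its $m$-th term the first $m$ points of a countable dense subset of $A$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequalities in \eqref{eq:hyp} are strict, so for large $m$ the closed case applies to $A_1^{(m)},A_2^{(m)},A_3^{(m)}$, taken in order of size. We obtain $n_m\in\N$ such that
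\[
\limsup_{m\to\infty}D_{n_m}\big(A_j^{(m)}\big)\leq\alpha_j+\delta\qquad(j=1,2,3).
\]
Since $2(\alpha_1+\delta)<3\alpha_1+\delta\leq1$, we can fix $L$ with $\alpha_1+\delta<L<1/2$. Fix also a set $Y=A_1^{(m_0)}$ of positive measure. For large $m$ we have $D_{n_m}(Y)\leq L$, and so $|\widehat{1_Y}(n_m)|\geq\mu(Y)\cos(\pi L)>0$. By the Riemann--Lebesgue lemma, the sequence $(n_m)$ is bounded.

Pass to a subsequence along which $n_m$ has a constant value $n$ and, for each $j$, the centres of shortest intervals containing $n\cdot A_j^{(m)}$ converge. The closed interval of length $\alpha_j+\delta$ centred at the limit contains $n\cdot A_j^{(m)}$ for every $m$. By density it contains $n\cdot A_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Let $A'=\bigcup_mA^{(m)}$ and $B'=\bigcup_mB^{(m)}$. The set $A'+B'$ is a countable union of closed sets, so $C=\T\setminus\big(-(A'+B')\big)$ is measurable, and our assumptions give $\mu(C)\geq1-\mu(A+B)>\rho$. We have $0\notin A'+B'+C$ and $\delta:=1-\mu(A')-\mu(B')-\mu(C)\leq\rho$. The middle one of the three measures is at least $\mu(B)$, so Theorem \ref{thm:main} applies to $A',B',C$ and provides some $n\in\N$.

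By density, the closed intervals containing $n\cdot A'$ and $n\cdot B'$ also contain $n\cdot A$ and $n\cdot B$. The closed interval $I$ containing $n\cdot C$ has length at most $\mu(C)+\delta=1-\mu(A)-\mu(B)$. Every $t\in\T$ with $nt\notin-I$ lies in $A'+B'$. Hence $n\cdot(A+B)$ contains the open interval $\T\setminus(-I)$, whose length is at least $\mu(A)+\mu(B)$.
\end{proof}

\end{document}
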